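\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ls}{\mathbf{L}^2_\sigma}
\newcommand{\Hf}{\mathbf{H}_{f,\mathrm{div}}}
\newcommand{\Ht}[1]{\widetilde{\mathbf{H}}_{#1,\mathrm{div}}}

\begin{document}

\title{A Direct Construction of Global Weak Solutions to the Navier--Stokes--Darcy--Boussinesq System}
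\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the theorems of Wang and Wu on global existence and weak-strong uniqueness for thermal convection in coupled free and porous media flows, in two and three dimensions. Solutions are obtained by a single Galerkin limit, with no regularization, time discretization or fixed point argument. The convection terms and the Lions interface term are merged into one skew-symmetric form, and a suitable basis lets the same argument cover Darcy's law with and without inertia. We also show that one time regularity clause in the original statement is false if read literally. We prove it in the coupled form that the original argument yields.
\end{abstract}

\section{Introduction}

Models in which a free flow exchanges mass and heat with a saturated porous medium arise in hydrology and in industrial filtration, see \cite{DQ09,MMW19}. For the Navier--Stokes--Darcy--Boussinesq model, Wang and Wu \cite{WW21} established the existence of global weak solutions for large data, together with weak-strong uniqueness. This paper gives a simpler route to both results.

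Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded Lipschitz domain, divided into two disjoint Lipschitz domains (connected open sets): the free-flow region $\Omega_f$ and the porous matrix $\Omega_m$, with $\overline\Omega=\overline\Omega_f\cup\overline\Omega_m$. Put $\Gamma_i=\partial\Omega_f\cap\partial\Omega_m$ and $\Gamma_k=\partial\Omega_k\setminus\Gamma_i$ for $k\in\{f,m\}$. The set $\Gamma_f$ may be empty. As in \cite{WW21}, the interface $\Gamma_i$ is a curve or surface with Lipschitz boundary. Thus its edge $\Sigma=\Gamma_i\cap\partial\Omega$, which may be empty, consists of finitely many points if $d=2$ and of finitely many Lipschitz curves if $d=3$. On $\Gamma_i$ we write $\nb_i$ for the unit normal directed into $\Omega_m$ and $\btau_1,\dots,\btau_{d-1}$ for an orthonormal tangent frame. Subscripts $f$ and $m$ denote restrictions to the two regions.

\textbf{Governing PDE system}. The velocity $\ub$, the pressure $P$ and the temperature $\theta$ satisfy, for $0<t<T$,
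\begin{align}
&\partial_t\ub_f+(\ub_f\cdot\nabla)\ub_f=\nabla\cdot\mathbb{T}+\theta_f\kb,\quad \nabla\cdot\ub_f=0, &&\text{in }\Omega_f,\label{first}\\
&\varpi\partial_t\ub_m+\nu(\theta_m)\mathbb{K}^{-1}\ub_m=-\nabla P_m+\theta_m\kb,\quad\nabla\cdot\ub_m=0, &&\text{in }\Omega_m,\\
&\partial_t\theta_k+\ub_k\cdot\nabla\theta_k=\nabla\cdot(\lambda_k(\theta_k)\nabla\theta_k), &&\text{in }\Omega_k,\ k\in\{f,m\}.
\end{align}
Here $\mathbb{T}=2\nu(\theta_f)\D(\ub_f)-P_f\mathbb{I}$, $\D$ is the symmetric gradient, $\kb$ is the vertical unit vector, $\mathbb{K}$ is the permeability, and $\varpi\geq0$ is a constant.

\textbf{Initial and boundary conditions}. We prescribe
\begin{align}
&(\ub_f,\varpi\ub_m,\theta)|_{t=0}=(\ub_{0f},\varpi\ub_{0m},\theta_0),\label{ini}\\
&\ub_f=\mathbf{0}\ \text{ on }\Gamma_f,\qquad \ub_m\cdot\nb=0\ \text{ on }\Gamma_m,\qquad\theta=0\ \text{ on }\partial\Omega,
\end{align}
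where $\nb$ is the outer normal. No datum $\ub_{0m}$ is given when $\varpi=0$.

\textbf{Interface conditions on $\Gamma_i$}. With a constant $\alpha>0$, we require
\begin{align}
&\ub_f\cdot\nb_i=\ub_m\cdot\nb_i,\qquad\theta_f=\theta_m,\qquad
\lambda_f(\theta_f)\partial_{\nb_i}\theta_f=\lambda_m(\theta_m)\partial_{\nb_i}\theta_m,\\
&-\nb_i\cdot\mathbb{T}\nb_i+\tfrac12|\ub_f|^2=P_m,\qquad
-\btau_j\cdot\mathbb{T}\nb_i=\frac{\alpha\nu(\theta_m)}{\sqrt{\operatorname{trace}\mathbb{K}}}\,\ub_f\cdot\btau_j.\label{last}
\end{align}
The conditions in \eqref{last} are those of Lions and of Beavers--Joseph--Saffman--Jones.

The isothermal problem has a large literature. We mention \cite{DQ09,GR09} for stationary flows and \cite{CR08,CGR13} for Galerkin methods in the time-dependent case. Two-phase versions are treated in \cite{HWW14,HHWW21}. More recently, Galerkin methods have been applied to the Boussinesq system in a single domain \cite{FWX26} and, for small data, to a fluid coupled with a thermo-poroelastic medium \cite{QYCL26}. For \eqref{first}--\eqref{last} itself, the only existence proof we know is the one in \cite{WW21}. It adds a Brinkman term to Darcy's law, discretizes in time, solves each step by the Leray--Schauder principle, and removes the two approximations in two successive limits. The case $\varpi=0$ then needs further modifications.

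Our proof uses one system of ordinary differential equations and one limit, for every $\varpi\ge0$. It rests on three observations.
\begin{itemize}
\item[(1)] The velocity is a single solenoidal field on $\Omega$. Hence the transport of heat conserves energy even though $\ub_m$ is only in $\mathbf{L}^2$, and no Brinkman term is needed.
\item[(2)] The Lions term is exactly what turns the convection term into its rotational form. All quadratic terms then make up one skew-symmetric form without interface integrals. This also reduces their cancellation in the uniqueness proof to one line.
\item[(3)] For $\varpi=0$ the mass form is degenerate, but it is positive definite on the span of a generic dense sequence. In such a basis the Galerkin system is an explicit ODE, and compactness only requires a bound on the derivative of each scalar coefficient.
\end{itemize}
The scheme and its compactness argument are Hopf's \cite{Ho51}, and the uniqueness argument follows Prodi and Serrin \cite{Pr59,Se63}, as does that of \cite{WW21}. The viewpoint (1) is common in numerical work, e.g., \cite{KR10}. The link between the rotational form and conditions on the total pressure is classical, see \cite{CMP94} and, for the present coupling, \cite{DQ09,GR09}. Galerkin methods for a degenerate mass operator were developed by Kuttler \cite{Ku85}. Our contribution is the way these devices are combined. No result of \cite{WW21} is used.

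One clause of the existence theorem in \cite{WW21} has to be corrected. For $\varpi>0$ it lists bounds on $\partial_t\ub_f$ and $\partial_t\ub_m$ separately, whereas its proof bounds the pair $(\partial_t\ub_f,\varpi\partial_t\ub_m)$ on coupled test fields. We prove the coupled bound and show that the literal statement is false (Remark \ref{rem}). Everything else is proved as stated there.

Section 2 fixes the notation and states the theorems. Existence is proved in Section 3 and weak-strong uniqueness in Section 4. The appendix contains the counterexample, which the proofs do not use.

\section{Main Results}

\subsection{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $(\cdot,\cdot)_k$ for the inner product of $L^2(\Omega_k)$. Bold letters denote spaces of vector fields, and $C_w$ denotes weakly continuous functions.

We use the following standard facts on a bounded Lipschitz domain $D\subset\mathbb{R}^d$, $d\le3$ (see \cite{Gr85}, and \cite{Ni81} for Korn's inequality \eqref{korn}). There is a bounded extension operator $H^1(D)\to H^1(\mathbb{R}^d)$. We have $H^1(D)\subset L^6(D)$ and $W^{1,4}(D)\subset L^\infty(D)$, and the embedding $H^1(D)\subset L^2(D)$ is compact. Moreover,
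\begin{gather}
\|g\|_{L^3(D)}+\|g\|_{L^2(\partial D)}\le C\|g\|_{L^2}^{1/2}\|g\|_{H^1}^{1/2},\qquad
\|g\|_{L^4(D)}\le C\|g\|_{L^2}^{1/4}\|g\|_{H^1}^{3/4},\label{interp}\\
\|\vb\|_{\mathbf{H}^1(D)}\le C\big(\|\D(\vb)\|_{\mathbf{L}^2(D)}+\|\vb\|_{\mathbf{L}^2(D)}\big).\label{korn}
\end{gather}
Finally, by \cite[Chapter I, Theorem 1.4]{Te77}, the divergence-free fields in $\mathbf{C}_0^\infty(\Omega)$ are dense in
$$
\Ls=\{\ub\in\mathbf{L}^2(\Omega): (\ub,\nabla q)=0\ \text{ for all }q\in H^1(\Omega)\}.
$$

Normal traces are understood through Green's formula, as in \cite{WW21}. Thus the divergence-free fields on $\Omega_k$ with zero normal trace on $\Gamma_k$ form the space
$$
\Ht{k}=\{\wb\in\mathbf{L}^2(\Omega_k):(\wb,\nabla q)_k=0\ \text{ for all }q\in H^1(\Omega_k)\text{ with }q|_{\Gamma_i}=0\}.
$$
Two fields $\ub_f\in\Ht{f}$ and $\ub_m\in\Ht{m}$ \emph{match}, that is, $\ub_f\cdot\nb_i=\ub_m\cdot\nb_i$ on $\Gamma_i$, if $(\ub,\nabla q)=0$ for all $q\in H^1_0(\Omega)$. We set
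\begin{align*}
\Hf&=\{\wb\in\mathbf{H}^1(\Omega_f):\nabla\cdot\wb=0,\ \wb|_{\Gamma_f}=\mathbf{0}\},\\
\Z&=\{\ub:\ \ub_f\in\Hf\text{ and }\ub_m\in\Ht{m}\text{ match}\}.
\end{align*}
The space $\Z$ is a closed subspace of $\mathbf{H}^1(\Omega_f)\times\mathbf{L}^2(\Omega_m)$ and carries the induced norm.

\begin{lemma}\label{glue}
(a) A field $\ub$ lies in $\Ls$ if and only if $\ub_f\in\Ht{f}$ and $\ub_m\in\Ht{m}$ match. In particular, $\Z$ is a dense subspace of $\Ls$.

(b) There is a bounded linear map $R:\Ht{f}\to\Ls$ with $(R\wb)_f=\wb$.
\end{lemma}

\begin{proof}
(a) A function in $H^1(\Omega_k)$ that vanishes on $\Gamma_i$ extends by zero to a function in $H^1(\Omega)$. This proves ``only if''. For the converse it suffices to show $(\ub,\nabla q)=0$ for Lipschitz $q$. If $q$ vanishes near $\Sigma$, choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\Gamma_i\cap\operatorname{supp}q$. Then $\chi q\in H^1_0(\Omega)$ and $(1-\chi)q$ vanishes on $\Gamma_i$, so $(\ub,\nabla q)=0$. For general $q$, let $N_\epsilon$ be the $2\epsilon$-neighborhood of $\Sigma$ in $\Omega$, so that $|N_\epsilon|\le C\epsilon^2$. Take a cutoff $\chi_\epsilon$ that equals $1$ near $\Sigma$, vanishes outside $N_\epsilon$ and satisfies $|\nabla\chi_\epsilon|\le1/\epsilon$. Then
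$$
|(\ub,\nabla q)|=|(\ub,\nabla(\chi_\epsilon q))|\le C\|\ub\|_{\mathbf{L}^2(N_\epsilon)}\to0\quad\text{as }\epsilon\to0.
$$
Density holds because $\Z$ contains all divergence-free fields in $\mathbf{C}_0^\infty(\Omega)$.

(b) Let $E:H^1(\Omega_m)\to H^1(\Omega)$ be an extension operator. For $q\in H^1(\Omega)$ the function $q-Eq_m$ vanishes on $\Gamma_i$, so $(\wb,\nabla q)_f=(\wb,\nabla Eq_m)_f$. Taking $q=1$ shows that the bounded functional $\psi\mapsto(\wb,\nabla E\psi)_f$ on $H^1(\Omega_m)$ vanishes on constants. By the Poincar\'e inequality and the Riesz theorem, it equals $\psi\mapsto-(\nabla p,\nabla\psi)_m$ for a unique $\nabla p$, which depends linearly and boundedly on $\wb$. Put $R\wb=\wb$ in $\Omega_f$ and $R\wb=\nabla p$ in $\Omega_m$.
\end{proof}

\subsection{Main results}

The following assumptions include those of \cite{WW21}.
\begin{itemize}
\item[(A1)] The functions $\nu,\lambda_f,\lambda_m$ are Lipschitz on $\mathbb{R}$ and lie between two positive constants. We write $\lambda=\lambda_k$ in $\Omega_k$.
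\item[(A2)] $\mathbb{K}=\kappa(x)\mathbb{I}$, where $\kappa$ is measurable and lies between two positive constants, a.e.\ in $\Omega_m$ and a.e.\ on $\Gamma_i$.
\end{itemize}
We group the unknowns as $U=(\ub,\theta)$ and the test functions as $V=(\vb,\phi)$, and set
$$
\X=\Z\times H^1_0(\Omega),\qquad\Y=\Z\times W^{1,4}_0(\Omega),\qquad
SU=\big(\mathbf{1}_{\Omega_f}\ub+\sqrt\varpi\,\mathbf{1}_{\Omega_m}\ub,\ \theta\big).
$$
Thus $SU\in L^2(\Omega)^{d+1}$, and $\frac12\|SU\|^2$ is the energy. For $\vartheta\in H^1_0(\Omega)$ the dissipation form is
\begin{align}
a_\vartheta(U,V)={}&2\big(\nu(\vartheta)\D(\ub_f),\D(\vb_f)\big)_f+\big(\nu(\vartheta)\mathbb{K}^{-1}\ub_m,\vb_m\big)_m+\big(\lambda(\vartheta)\nabla\theta,\nabla\phi\big)\nonumber\\
&+\sum_{j=1}^{d-1}\int_{\Gamma_i}\frac{\alpha\nu(\vartheta)}{\sqrt{\operatorname{trace}\mathbb{K}}}(\ub_f\cdot\btau_j)(\vb_f\cdot\btau_j)\,dS.\label{a}
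\end{align}

The initial data are called \emph{admissible} if $\theta_0\in L^2(\Omega)$, $\ub_{0f}\in\Ht{f}$ and, when $\varpi>0$, the field $\ub_{0m}\in\Ht{m}$ matches $\ub_{0f}$. When $\varpi=0$ we put $\ub_0=R\ub_{0f}$. By Lemma \ref{glue}, in both cases $U_0=(\ub_0,\theta_0)\in\Ls\times L^2(\Omega)$, and \eqref{ini} reads $SU(0)=SU_0$.

\begin{definition}\label{def}
A weak solution of \eqref{first}--\eqref{last} is a function $U\in L^2(0,T;\X)$ with $SU\in C_w([0,T];L^2(\Omega)^{d+1})$ and $SU(0)=SU_0$, such that for all $V\in C^1_0((0,T);\Y)$,
\begin{align}
\int_0^T\Big[&-(SU,S\partial_tV)+a_\theta(U,V)+\big(\mathrm{div}(\ub_f\otimes\ub_f),\vb_f\big)_f\nonumber\\
&-\frac12\int_{\Gamma_i}|\ub_f|^2(\vb_f\cdot\nb_i)\,dS-(\theta\ub,\nabla\phi)-(\theta\kb,\vb)\Big]dt=0.\label{weak}
\end{align}
\end{definition}

The choices $\phi=0$ and $\vb=\mathbf{0}$ give the two identities of \cite[Definition 2.1]{WW21}. Since $\Ht{k}$ is weakly closed, a weak solution has $\ub_f\in C_w([0,T];\Ht{f})$ and $\varpi\ub_m\in C_w([0,T];\Ht{m})$. We place the remaining requirements of that definition in the theorem.

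\begin{theorem}[Existence of global weak solutions]\label{thmE}
Let $d=2,3$, $T>0$, $\varpi\ge0$, and assume (A1)--(A2). For all admissible data there is a weak solution that satisfies, for every $t\in[0,T]$,
\begin{equation}\label{energy}
\frac12\|SU(t)\|^2+\int_0^ta_\theta(U,U)\,ds\le\frac12\|SU_0\|^2+\int_0^t(\theta\kb,\ub)\,ds.
\end{equation}
It has the following time regularity.
\begin{itemize}
\item[(i)] If $\varpi>0$, then $\theta\in H^1(0,T;(W^{1,3}_0(\Omega))')$, and \eqref{weak} also holds with $\phi\in C_0^1((0,T);W^{1,3}_0(\Omega))$. There are $\mathbf{g}_f\in L^{4/3}(0,T;(\Hf)')$ and $\mathbf{g}_m\in L^2(0,T;(\Ht{m})')$ such that
\begin{equation}\label{coupled}
\frac{d}{dt}\big[(\ub_f,\vb_f)_f+\varpi(\ub_m,\vb_m)_m\big]=\langle\mathbf{g}_f,\vb_f\rangle+\langle\mathbf{g}_m,\vb_m\rangle\quad\text{for all }\vb\in\Z.
\end{equation}
\item[(ii)] If $\varpi=0$, then $\ub_f\in W^{1,4/3}(0,T;(\Hf)')$ and $\theta\in W^{1,8/7}(0,T;(W^{1,4}_0(\Omega))')$.
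\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
For $\varpi>0$, the velocity regularity is recorded in \cite{WW21} as
$$
\ub_f\in W^{1,4/3}(0,T;(\Hf)'),\qquad\ub_m\in H^1(0,T;(\Ht{m})').
$$
What is derived there, at the end of Section 3.3.1, is a bound on the coupled derivative for matching test fields, which is \eqref{coupled}. It gives the two separate bounds on test fields with zero normal trace on $\Gamma_i$. For arbitrary test fields we claim neither separate bound. The pair of them cannot be proved, since by Proposition \ref{counter} the second fails for some admissible data.
\end{remark}

\begin{theorem}[Weak-strong uniqueness]\label{thmU}
Under the same assumptions, let $U$ and $\bar U$ be weak solutions with the same data. Suppose that $U$ satisfies \eqref{energy} for a.e.\ $t$, and that
\begin{equation}\label{strong}
\bar\ub_f\in L^4(0,T;\mathbf{W}^{1,6}(\Omega_f)),\quad\bar\ub_m\in L^4(0,T;\mathbf{L}^6(\Omega_m)),\quad\bar\theta\in L^8(0,T;W^{1,4}(\Omega)).
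\end{equation}
Then $U=\bar U$.
\end{theorem}

Inequality \eqref{energy} is the sum of the two energy inequalities obtained in \cite{WW21}, so Theorem \ref{thmU} also applies to the solutions constructed there.

\section{Existence of Global Weak Solutions}

\subsection{Reformulation as one evolution equation}

Let $U=(\ub,\theta)$, $W=(\wb,\eta)$ and $V=(\vb,\phi)$ belong to $\X$, with at least one of $W,V$ in $\Y$. Define
$$
b(U,W,V)=\big((\wb_f\cdot\nabla)\ub_f,\vb_f\big)_f-\big((\vb_f\cdot\nabla)\ub_f,\wb_f\big)_f-(\eta\ub,\nabla\phi).
$$
The Sobolev embeddings show that all terms are finite and that $\eta\phi\in H^1(\Omega)$. Since $\ub\in\Ls$, we have $(\ub,\nabla(\eta\phi))=0$, and therefore
\begin{equation}\label{skew}
b(U,W,V)=-b(U,V,W).
\end{equation}
By the divergence theorem,
$$
\big((\vb_f\cdot\nabla)\ub_f,\ub_f\big)_f=\frac12\big(\vb_f,\nabla|\ub_f|^2\big)_f=\frac12\int_{\Gamma_i}|\ub_f|^2(\vb_f\cdot\nb_i)\,dS.
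$$
Hence $b(U,U,V)$ is the sum of the two convection terms and the Lions term in \eqref{weak}. We define $F:\X\to\Y'$ by
$$
\langle F(U),V\rangle=(\theta\kb,\vb)-a_\theta(U,V)-b(U,U,V).
$$
This map is continuous; for the term $a_\theta$ one uses dominated convergence. Collecting the terms in $\vb_f$, $\vb_m$ and $\phi$, we can write
$$
\langle F(U),V\rangle=\langle F_f(U),\vb_f\rangle+(F_m(U),\vb_m)_m+(G(U),\nabla\phi),
$$
where $F_m(U)=\theta_m\kb-\nu(\theta_m)\mathbb{K}^{-1}\ub_m$ and $G(U)=\theta\ub-\lambda(\theta)\nabla\theta$.

\begin{lemma}\label{est}
There are $c,C>0$ such that for all $U\in\X$ and $\vartheta\in H^1_0(\Omega)$,
\begin{equation}\label{garding}
a_\vartheta(U,U)-(\theta\kb,\ub)\ge c\|U\|_\X^2-C\|SU\|^2.
\end{equation}
If $\|SU\|\le M$, then, with a constant $C_M$ depending on $M$,
\begin{equation}\label{Fbound}
\begin{gathered}
\|F_f(U)\|_{(\Hf)'}\le C_M\big(1+\|U\|_\X^{3/2}\big),\qquad
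\|F_m(U)\|_{\mathbf{L}^2(\Omega_m)}\le C\|U\|_\X,\\
\|G(U)\|_{\mathbf{L}^{4/3}(\Omega)}\le C_M\big(1+\|U\|_\X^{7/4}\big).
\end{gathered}
\end{equation}
If in addition $\varpi>0$, then $\|G(U)\|_{\mathbf{L}^{3/2}(\Omega)}\le C_M\|U\|_\X$.
\end{lemma}

\begin{proof}
By (A1), (A2) and \eqref{korn}, $\|U\|_\X^2\le C(a_\vartheta(U,U)+\|SU\|^2)$. Also $|(\theta\kb,\ub)|\le\|SU\|\|U\|_\X$, so Young's inequality gives \eqref{garding}. The buoyancy term and $a_\theta$ are bounded by $C\|U\|_\X\|V\|_\X$. The velocity part of $b(U,U,V)$ is at most $2\|\nabla\ub_f\|_{L^2}\|\ub_f\|_{L^3}\|\vb_f\|_{L^6}$, and $\|\theta\ub\|_{L^{4/3}}\le\|\theta\|_{L^4}\|\ub\|$. Now \eqref{interp} gives \eqref{Fbound}. Finally, if $\varpi>0$ then $\|\ub\|\le C_M$, and we use $\|\theta\ub\|_{L^{3/2}}\le\|\theta\|_{L^6}\|\ub\|$.
\end{proof}

Suppose that $U\in L^2(0,T;\X)$ and that $SU$ is weakly continuous, hence bounded, with $SU(0)=SU_0$. Then $F(U)\in L^{8/7}(0,T;\Y')$ by \eqref{Fbound}, and \eqref{weak} says that $F(U)$ is the distributional derivative of $t\mapsto(SU(t),S\,\cdot\,)\in\Y'$. Thus $U$ is a weak solution if and only if
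\begin{equation}\label{eq}
(SU(t),SV)=(SU_0,SV)+\int_0^t\langle F(U),V\rangle\,ds\qquad\text{for all }V\in\Y,\ t\in[0,T].
\end{equation}

\subsection{Construction of approximate solutions}

When $\varpi=0$, the map $S$ has a large kernel. The next lemma provides a basis whose span avoids it.

\begin{lemma}\label{basis}
There are $E_1,E_2,\ldots\in\Y$ whose span is dense in $\Y$ and which satisfy $(SE_j,SE_l)=\delta_{jl}$.
\end{lemma}

\begin{proof}
Let $(V_n)$ be a dense sequence in $\Y$. We choose $V_1',V_2',\dots$ inductively. Since $S(\Y)$ is infinite dimensional, the subspace
$$
\{V\in\Y:SV\in\operatorname{span}(SV_1',\dots,SV_{n-1}')\}
$$
is proper, so it has empty interior. Pick $V_n'$ outside it with $\|V_n'-V_n\|_\Y<1/n$. Then $(V_n')$ is dense and the $SV_n'$ are linearly independent. Apply the Gram--Schmidt process for the form $(S\,\cdot\,,S\,\cdot\,)$.
\end{proof}

The $SE_j$ form an orthonormal basis of the closure $\mathcal{H}$ of $S(\Y)$ in $L^2(\Omega)^{d+1}$. By Lemma \ref{glue}(a), $SU_0\in\mathcal{H}$. We look for $U^n=(\ub^n,\theta^n)=\sum_{j\le n}c^n_j(t)E_j$ with
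\begin{equation}\label{ode}
\frac{d}{dt}c_j^n=\langle F(U^n),E_j\rangle,\qquad c_j^n(0)=(SU_0,SE_j),\qquad1\le j\le n.
\end{equation}
Peano's theorem gives a local solution. Multiply \eqref{ode} by $c^n_j$ and sum over $j$. Since $\sum_j|c^n_j|^2=\|SU^n\|^2$ and $b(U^n,U^n,U^n)=0$, we get
\begin{equation}\label{energyn}
\frac12\frac{d}{dt}\|SU^n\|^2+a_{\theta^n}(U^n,U^n)=(\theta^n\kb,\ub^n),\qquad\|SU^n(0)\|\le\|SU_0\|.
\end{equation}
By \eqref{garding} and Gronwall's lemma, the solution extends to $[0,T]$ and satisfies
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|SU^n(t)\|^2+\int_0^T\|U^n\|_\X^2\,dt\le C,
\end{equation}
with $C$ independent of $n$.

\subsection{Proof of Theorem \ref{thmE}}

We pass to subsequences without relabeling.

\textbf{Step 1. Weak convergence}. By \eqref{apriori}, $U^n\rightharpoonup U$ in $L^2(0,T;\X)$. For fixed $j$, \eqref{ode}, \eqref{apriori} and \eqref{Fbound} show that $c^n_j$ is bounded in $W^{1,8/7}(0,T)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, each $c^n_j$ converges uniformly to a continuous function $c_j$. Since $SU^n(t)$ is bounded in $\mathcal{H}$, it converges weakly to $\sum_jc_j(t)SE_j$ for every $t$. This limit is bounded and has continuous coordinates, so it is weakly continuous. It equals $SU_0$ at $t=0$ and $SU(t)$ for a.e.\ $t$. Taking it as the representative of $SU$, we have
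\begin{equation}\label{pointwise}
SU^n(t)\rightharpoonup SU(t)\quad\text{in }L^2(\Omega)^{d+1},\quad\text{for every }t\in[0,T].
\end{equation}

\textbf{Step 2. Strong convergence}. Let $g^n$ be either $\theta^n-\theta$ on $D=\Omega$, or a component of $\ub^n_f-\ub_f$ on $D=\Omega_f$. Let $(e_j)$ be an orthonormal basis of $L^2(D)$. The unit ball of $H^1(D)$ is compact in $L^2(D)$, so for each $\epsilon>0$ there is $N$ such that
$$
\|g\|_{L^2(D)}^2\le\sum_{j\le N}(g,e_j)_{L^2(D)}^2+\epsilon\|g\|_{H^1(D)}^2\qquad\text{for all }g\in H^1(D).
$$
Apply this to $g^n(t)$ and integrate in time. The sum tends to $0$ by \eqref{pointwise} and dominated convergence, and the last term contributes at most $C\epsilon$. Thus $g^n\to0$ in $L^2(0,T;L^2(D))$. By \eqref{interp} and \eqref{apriori},
\begin{equation}\label{strongconv}
\begin{aligned}
&\ub^n_f\to\ub_f&&\text{in }L^2(0,T;\mathbf{L}^3(\Omega_f)),\\
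&\theta^n\to\theta&&\text{in }L^2(0,T;L^4(\Omega))\text{ and in }L^2(0,T;L^2(\Gamma_i)).
\end{aligned}
\end{equation}
We may also assume that $\theta^n\to\theta$ a.e.\ in $\Omega\times(0,T)$ and a.e.\ on $\Gamma_i\times(0,T)$.

\textbf{Step 3. Passage to the limit}. Each term of \eqref{a} has the form $\int\mu(x,\vartheta)\,LU\cdot LV$, where $L$ is a bounded linear map from $\X$ to an $L^2$ space and $\mu$ is bounded and continuous in $\vartheta$. For $V\in L^2(0,T;\X)$, dominated convergence gives $\mu(x,\theta^n)LV\to\mu(x,\theta)LV$ in $L^2$ of space and time. Hence
\begin{equation}\label{aconv}
\int_0^ta_{\theta^n}(U^n,V)\,ds\to\int_0^ta_\theta(U,V)\,ds,\qquad
\int_0^ta_{\theta^n}(V,V)\,ds\to\int_0^ta_\theta(V,V)\,ds.
\end{equation}
Each term of $b(U^n,U^n,E_j)$ is a product of three factors. One is $\nabla\ub_f^n$ or $\ub^n$, which converges weakly in $L^2$ of space and time. The second is $\ub^n_f$ or $\theta^n$, respectively, which converges as in \eqref{strongconv}. The third is fixed and lies in $L^6$ or $L^4$, respectively. So we can pass to the limit in the time integral of \eqref{ode}, and we obtain \eqref{eq} for $V=E_j$. Both sides of \eqref{eq} are linear and continuous in $V\in\Y$. By Lemma \ref{basis}, $U$ is a weak solution.

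Next, $a_{\theta^n}(U^n,U^n)\ge2a_{\theta^n}(U^n,U)-a_{\theta^n}(U,U)$, so \eqref{aconv} with $V=U$ gives
$$
\liminf_{n\to\infty}\int_0^ta_{\theta^n}(U^n,U^n)\,ds\ge\int_0^ta_\theta(U,U)\,ds.
$$
Integrating \eqref{energyn} and using \eqref{pointwise} and \eqref{strongconv}, we obtain \eqref{energy}.

\textbf{Step 4. Time regularity}. This is read off from \eqref{eq} and Lemma \ref{est}. The choice $V=(\mathbf{0},\phi)$ gives $\partial_t\theta=-\nabla\cdot G(U)$. Here $G(U)\in L^{8/7}(0,T;\mathbf{L}^{4/3}(\Omega))$, and $G(U)\in L^2(0,T;\mathbf{L}^{3/2}(\Omega))$ if $\varpi>0$. As $W_0^{1,4}(\Omega)$ is dense in $W_0^{1,3}(\Omega)$, all assertions on $\theta$ and $\phi$ follow. The choice $V=(\vb,0)$ gives \eqref{coupled} with $\mathbf{g}_f=F_f(U)$ and $\mathbf{g}_m=F_m(U)$. If $\varpi=0$, take $\vb=R\wb\in\Z$ with $\wb\in\Hf$. Then
$$
\frac{d}{dt}(\ub_f,\wb)_f=\langle F_f(U),\wb\rangle+\big(F_m(U),(R\wb)_m\big)_m,
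$$
and the right-hand side defines an element of $L^{4/3}(0,T;(\Hf)')$. This proves Theorem \ref{thmE}.\hfill$\square$

\section{Weak-Strong Uniqueness}

We first justify testing each solution with the other.

\begin{lemma}\label{product}
Let $U$ and $\bar U$ be weak solutions with the same data, and let $\bar U$ satisfy \eqref{strong}. Then, for $0\le t<T$,
\begin{equation}\label{cross}
(SU(t),S\bar U(t))=\|SU_0\|^2+\int_0^t\big[\langle F(U),\bar U\rangle+\langle F(\bar U),U\rangle\big]ds.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{strong}, $\bar U\in L^4(0,T;\Z)\times L^8(0,T;W^{1,4}_0(\Omega))$. By \eqref{Fbound}, $F(U)$ lies in the dual space $L^{4/3}(0,T;\Z')\times L^{8/7}(0,T;(W^{1,4}_0(\Omega))')$. Further, $\|\bar U\|_\X\in L^4(0,T)$ and $\|G(\bar U)\|\le C(1+\|\bar\theta\|_{L^\infty})\|\bar U\|_\X$. Together with \eqref{Fbound}, this gives $F(\bar U)\in L^2(0,T;\X')$. In particular, $\bar U$ satisfies \eqref{eq} for all $V\in\X$.

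Write $g_h(s)=h^{-1}\int_s^{s+h}g$. For $0<h,l<T-t$ we have $U_h\in H^1(0,t;\X)$ and $\bar U_l\in H^1(0,t;\Y)$. The product rule and \eqref{eq} yield
$$
(SU_h,S\bar U_l)\Big|_0^t=\int_0^t\big[\langle F(U)_h,\bar U_l\rangle+\langle F(\bar U)_l,U_h\rangle\big]ds.
$$
Let first $h\to0$ and then $l\to0$. The left-hand side converges by the weak continuity of $SU$ and $S\bar U$. The right-hand side converges because the averages converge in the spaces listed above. This gives \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Put $W=(\wb,\eta)=U-\bar U$, $y=\|SW\|$ and $z=\|W\|_\X$. By \eqref{skew},
$$
b(U,U,\bar U)+b(\bar U,\bar U,U)=b(W,U,\bar U)=b(W,W,\bar U).
$$
Lemma \ref{product} applied to the pair $\bar U,\bar U$ shows that $\bar U$ satisfies \eqref{energy} with equality. Add this to \eqref{energy} for $U$ and subtract \eqref{cross}. For a.e.\ $t$ we find
\begin{equation}\label{rel}
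\frac12y(t)^2+\int_0^t\big[a_\theta(W,W)-(\eta\kb,\wb)\big]ds\le\int_0^t\big[b(W,W,\bar U)-(a_\theta-a_{\bar\theta})(\bar U,W)\big]ds.
\end{equation}
Set $A=\|\bar\ub_f\|_{\mathbf{W}^{1,6}(\Omega_f)}+\|\bar\ub_m\|_{\mathbf{L}^6(\Omega_m)}$ and $B=\|\nabla\bar\theta\|_{\mathbf{L}^4(\Omega)}$. Note that $|\bar\ub_f|\le CA$ on $\Gamma_i$. By the Lipschitz continuity of $\nu$ and $\lambda$, H\"older's inequality, \eqref{interp} and Young's inequality, the integrand on the right of \eqref{rel} is at most
\begin{align*}
&CA\big(\|\wb_f\|_{\mathbf{L}^3(\Omega_f)}+\|\eta\|_{L^3(\Omega)}+\|\eta\|_{L^2(\Gamma_i)}\big)z+CB\|\eta\|_{L^4(\Omega)}z\\
&\qquad\le CAy^{1/2}z^{3/2}+CBy^{1/4}z^{7/4}\le\frac c2z^2+C(A^4+B^8)y^2,
\end{align*}
where $c$ is the constant in \eqref{garding}. Using \eqref{garding} on the left of \eqref{rel}, we arrive at
$$
y(t)^2+c\int_0^tz^2\,ds\le C\int_0^t(1+A^4+B^8)\,y^2\,ds.
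$$
By \eqref{strong}, $A^4+B^8$ is integrable. Gronwall's lemma gives $y=0$ a.e., and then $z=0$ a.e. Hence $U=\bar U$, for $\varpi=0$ as well as for $\varpi>0$.
\end{proof}

\appendix
\section{Time Regularity of the Darcy Velocity}

The following result justifies Remark \ref{rem}. It does not use the equations: the obstruction is that the separate bound on $\partial_t\ub_m$ forces extra regularity of the initial flux through $\Gamma_i$.

\begin{proposition}\label{counter}
There is $\ub_0\in\Ls$ such that no $\ub\in L^2(0,T;\Z)$ satisfies both $\ub_m\in H^1(0,T;(\Ht{m})')$ and $\ub_m(0)=\ub_{0m}$.
\end{proposition}

\begin{proof}
Suppose that such a $\ub$ exists for a given $\ub_0$. The space $\Ht{m}$ is closed in $\mathbf{L}^2(\Omega_m)$ and so is its own dual. Hence $\|\ub_m(t)-\ub_{0m}\|_{\mathbf{L}^2(\Omega_m)}\le Ct^{1/2}$. For $q\in C_0^\infty(\Omega)$ and a.e.\ $t$,
$$
(\ub_m(t),\nabla q)_m=-(\ub_f(t),\nabla q)_f=-\int_{\Gamma_i}q\,\ub_f(t)\cdot\nb_i\,dS.
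$$
Averaging over $0<t<h\le T$ gives, with $C$ independent of $q$ and $h$,
\begin{equation}\label{flux}
|(\ub_{0m},\nabla q)_m|\le C\big(h^{1/2}\|\nabla q\|+h^{-1/2}\|q\|_{L^2(\Gamma_i)}\big).
\end{equation}

By Rademacher's theorem we may place the origin at a point of $\Gamma_i\cap\Omega$ where $\Gamma_i$ has a tangent plane. The dilates $n\Omega_m$ then converge locally in measure to a half-space $\Pi$. Choose a divergence-free $\vb\in\mathbf{C}_0^\infty(\mathbb{R}^d)$ and $q\in C_0^\infty(\mathbb{R}^d)$ with
$$
\gamma:=\int_\Pi\vb\cdot\nabla q\,dx=\int_{\partial\Pi}q\,\vb\cdot\nb\,dS\ne0.
$$
For large $n$, put $\vb_n(x)=n^{d/2}\vb(nx)\in\Ls$ and $q_n(x)=n^{d/2-1}q(nx)\in C_0^\infty(\Omega)$. Then $\|\vb_n\|$ and $\|\nabla q_n\|$ do not depend on $n$, while $\|q_n\|_{L^2(\Gamma_i)}\le Cn^{-1/2}$ and $(\vb_n,\nabla q_n)_m\to\gamma$. So the functionals $\ell_n(\ub_0)=n^{1/4}(\ub_{0m},\nabla q_n)_m$ on $\Ls$ have unbounded norms. By the uniform boundedness principle, $\ell_n(\ub_0)$ is unbounded for some $\ub_0\in\Ls$. For this $\ub_0$, inequality \eqref{flux} with $q=q_n$ and $h=n^{-1/2}$ cannot hold.
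\end{proof}

\end{document}
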